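\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{An Equalizing Strategy for the Borell-Ehrhard Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Handel explained Ehrhard's inequality by representing
$\Phi^{-1}(\int\Phi(f)\,d\gamma_n)$ as the value of a stochastic game.
We give a short proof of his theorem in which no optimization problem
is solved. The difference between the payoff and the claimed value is
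the integral of a product of two factors, and each player can cancel
one of them. In particular, for smooth $f$ the first player has a
strategy whose payoff does not depend on what the opponent does.
\end{abstract}

\maketitle

\section{Introduction}

Gaussian measures obey a sharp inequality of Brunn-Minkowski type.
Write $\gamma_n$ for the standard Gaussian measure on $\R^n$ and $\Phi$
for the distribution function of $\gamma_1$. Ehrhard's inequality
asserts that
$$
  \lambda\,\Phi^{-1}(\gamma_n(A))+(1-\lambda)\,\Phi^{-1}(\gamma_n(B))
  \le \Phi^{-1}(\gamma_n(\lambda A+(1-\lambda)B))
$$
for $\lambda\in[0,1]$. Ehrhard \cite{Ehr83} proved it for convex sets,
Lata{\l}a \cite{Lat96} when one set is convex, and Borell \cite{Bor03}
for all Borel sets. Further approaches are given in \cite{Iva16,NP16}.

The weaker property of log-concavity has a transparent stochastic
proof \cite{Bor00}, based on a formula for $\log\int e^f d\gamma_n$ as
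the value of a control problem \cite{BD98}. Van Handel \cite{vH18}
discovered the corresponding formula for
$$
  \M(f):=\Phi^{-1}\bigg(\int\Phi(f)\,d\gamma_n\bigg),
$$
in which the control problem is replaced by a game. The purpose of this
note is to give a simpler proof of that formula, in its full generality.

\subsection{The Borell-Ehrhard game}

Two players choose $\R^n$-valued processes $\alpha$ and $\beta$. The
first adds a drift to a Brownian motion $W$, and the second sets a
discount factor:
\begin{equation}
\label{eq:XD}
  X_t:=W_t+\int_0^t\alpha_s\,ds,\qquad
  D_t:=e^{-\frac12\int_0^t|\beta_s|^2ds}.
\end{equation}
The payoff is
\begin{equation}
\label{eq:J}
  J_f[\alpha,\beta]:=
  \E\bigg[\int_0^1D_t\,\langle\alpha_t,\beta_t\rangle\,dt
  +D_1f(X_1)\bigg].
\end{equation}

\begin{mthm}[\cite{vH18}, informal statement]
If $f$ is bounded and uniformly continuous, and $\alpha$ may react
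causally to $\beta$, then
$$
  \M(f)=\sup_\alpha\inf_\beta J_f[\alpha,\beta]
       =\inf_\alpha\sup_\beta J_f[\alpha,\beta].
$$
\end{mthm}

The only earlier proof that we know is the original one. It expresses
the nonlinear term in a PDE of Borell as a max-min problem involving an
auxiliary constant $c\ge\frac12\sup f$, and finds a saddle point. The
saddle point gives a strategy for the first player, and with it one
inequality. The opposite inequality is proved by discretizing time, and
the second formula is then deduced from the first by a symmetry
argument.

\subsection{A product in place of a saddle point}

Our proof rests on a single identity. If $v$ solves Borell's PDE with
terminal value $f$, then for any two controls
$$
  J_f[\alpha,\beta]-\M(f)=
  \E\int_0^1D_t\,\big\langle
  \alpha_t-\tfrac12v\,(\beta_t-\nabla v),\ \beta_t+\nabla v
  \big\rangle\,dt,
$$
where $v$ and $\nabla v$ are evaluated at $(t,X_t)$. The first player
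can make the left factor vanish. This is an \emph{equalizing} strategy:
it yields exactly $\M(f)$ against every $\beta$. The second player can
make the right factor as small as desired. As either player can force
the payoff to $\M(f)$, it does not matter which of them maximizes, and
both formulas follow at once.

Thus the max-min problem, the auxiliary constant and the symmetry
argument all disappear. The second player's part also becomes simpler.
Only the opponent's drift needs to be observed with a delay, and the
Brownian motion can be used as it arrives. This replaces the sums over
a time grid, and the estimates on Brownian increments and on the time
regularity of $\nabla v$, by one Lipschitz bound. The only stochastic
calculus in the proof is one application of It\^o's formula.

\subsection{Earlier work}

We keep from \cite{vH18} the reduction to smooth $f$, the use of
Borell's PDE, and the idea that the second player should follow
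$-\nabla v$ with a delay. The It\^o computation behind our identity
also appears there, in unfactored form, in the proof of the lower
bound. The factorization is a difference of squares, which is also the
cancellation in Borell's proof of Ehrhard's inequality \cite{Bor03}.
The drift in his argument, which is used probabilistically in
\cite[Lemma 3.4]{SvH18}, corresponds to our strategy when $-\beta$ is
the gradient of another solution of the PDE. That a delay produces a
fixed point is a standard device in differential games; see
\cite{CR13} and \cite[\S2.3]{PTZ18}. What we add is the observation that
the factorization solves the game against an arbitrary opponent,
together with the choice to delay the drift alone. No result from these
papers is assumed below.

\section{The Borell-Ehrhard game}

\subsection{Setting and main result}

We work on a filtered probability space
$(\Omega,\mathcal{F},\{\mathcal{F}_t\},\mathbf{P})$ satisfying the
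usual conditions, which carries a standard $\mathcal{F}_t$-Brownian
motion $W$ in $\R^n$. The filtration may be larger than the one
generated by $W$. The Euclidean norm is denoted by $|\cdot|$. Controls
and strategies are those of \cite{vH18}, which follows Elliott and
Kalton \cite{EK72}.

\begin{defn}
The set $\cC$ of \emph{controls} consists of the progressively
measurable processes $\beta:[0,1]\times\Omega\to\R^n$ with
$$
  \|\beta\|:=\bigg(\E\int_0^1|\beta_t|^2dt\bigg)^{1/2}<\infty.
$$
Two controls \emph{agree up to time $t$} if they are equal a.e.\ on
$[0,t]\times\Omega$.
\end{defn}

\begin{defn}
The set $\cS$ of \emph{strategies} consists of the maps
$\alpha:\cC\to\cC$ that are
\begin{enumerate}
\item \emph{causal}: for each $t\in[0,1]$, if $\beta,\beta'$ agree up
to time $t$, so do $\alpha(\beta),\alpha(\beta')$;
\item \emph{bounded on bounded sets}:
$\sup_{\|\beta\|\le R}\|\alpha(\beta)\|<\infty$ for each $R<\infty$.
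\end{enumerate}
\end{defn}

For $\alpha,\beta\in\cC$ we define $X$, $D$ and $J_f[\alpha,\beta]$ by
\eqref{eq:XD} and \eqref{eq:J}. The following is the main theorem of
\cite{vH18}.

\begin{thm}
\label{thm:main}
For every bounded and uniformly continuous $f:\R^n\to\R$,
$$
  \M(f)
  =\sup_{\alpha\in\cS}\inf_{\beta\in\cC}J_f[\alpha(\beta),\beta]
  =\inf_{\alpha\in\cS}\sup_{\beta\in\cC}J_f[\alpha(\beta),\beta].
$$
\end{thm}

Until section \ref{sec:end}, we suppose that $f$ is smooth and that $f$
and each of its derivatives are bounded.

\subsection{The product formula}

For $(t,x)\in[0,1]\times\R^n$, put
$$
  u(t,x):=\E[\Phi(f(x+W_{1-t}))],\qquad v(t,x):=\Phi^{-1}(u(t,x)),
$$
so that $v(0,0)=\M(f)$ and $v(1,\cdot)=f$. The function $u$ is smooth
with bounded derivatives, and its values lie in a compact subinterval
of $(0,1)$. Hence $v$ is smooth, and some constant $L$ bounds $|v|$,
$|\nabla v|$ and the operator norm of $\nabla^2v$. Inserting
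$u=\Phi(v)$ in the heat equation $\partial_tu+\frac12\Delta u=0$ and
using $\Phi''(y)=-y\,\Phi'(y)$ gives Borell's PDE
\begin{equation}
\label{eq:pde}
  \partial_tv+\tfrac12\Delta v=\tfrac12v\,|\nabla v|^2.
\end{equation}
For $b\in\R^n$, define
$$
  a(t,x,b):=\tfrac12v(t,x)\,(b-\nabla v(t,x)).
$$

\begin{lem}
\label{lem:product}
For all $\alpha,\beta\in\cC$,
\begin{equation}
\label{eq:product}
  J_f[\alpha,\beta]-\M(f)=
  \E\int_0^1D_t\,\big\langle
  \alpha_t-a(t,X_t,\beta_t),\ \beta_t+\nabla v(t,X_t)
  \big\rangle\,dt.
\end{equation}
\end{lem}

\begin{proof}
Let $Y_t:=v(t,X_t)$ and $Z_t:=\nabla v(t,X_t)$. By It\^o's formula and
\eqref{eq:pde},
$$
  dY_t=\langle Z_t,dW_t\rangle
  +\big(\langle\alpha_t,Z_t\rangle+\tfrac12Y_t|Z_t|^2\big)\,dt.
$$
Since $dD_t=-\frac12|\beta_t|^2D_t\,dt$, it follows that
\begin{align*}
  &d(D_tY_t)+D_t\langle\alpha_t,\beta_t\rangle\,dt
  -D_t\langle Z_t,dW_t\rangle\\
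  &\qquad=D_t\big\{\langle\alpha_t,\beta_t+Z_t\rangle
  -\tfrac12Y_t(|\beta_t|^2-|Z_t|^2)\big\}\,dt\\
  &\qquad=D_t\big\langle
  \alpha_t-\tfrac12Y_t(\beta_t-Z_t),\ \beta_t+Z_t\big\rangle\,dt.
\end{align*}
Integrate over $[0,1]$ and take expectations, using $D_0Y_0=\M(f)$ and
$Y_1=f(X_1)$. All terms are integrable and the stochastic integral has
mean zero, because $D,Y,Z$ are bounded and $\alpha,\beta\in\cC$.
\end{proof}

\subsection{The first player}

The left factor in \eqref{eq:product} can be cancelled exactly, by
solving an ordinary differential equation along each path.

\begin{lem}
\label{lem:first}
There is a strategy $\alpha^f\in\cS$ such that
$J_f[\alpha^f(\beta),\beta]=\M(f)$ for every $\beta\in\cC$.
\end{lem}

\begin{proof}
Given $\beta\in\cC$, consider the equation
\begin{equation}
\label{eq:ode}
  X_t=W_t+\int_0^ta(s,X_s,\beta_s)\,ds.
\end{equation}
The quantity $L(L+|b|)$ bounds both $|a(t,x,b)|$ and the Lipschitz
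constant of $a(t,\cdot,b)$, and
$\Lambda_t:=\int_0^tL(L+|\beta_s|)\,ds$ is finite a.s. By induction,
the Picard iterates for \eqref{eq:ode} starting from $X^0=W$ satisfy
$|X^k_t-X^{k-1}_t|\le\Lambda_t^k/k!$. They therefore converge
uniformly, a.s., to a continuous adapted solution $X$. Set
$$
  \alpha^f_t(\beta):=a(t,X_t,\beta_t).
$$
If two controls agree up to time $t$, their Picard iterates coincide on
$[0,t]$ a.s., so $\alpha^f$ is causal. As
$\|\alpha^f(\beta)\|\le L(L+\|\beta\|)$, we have $\alpha^f\in\cS$. By
\eqref{eq:ode}, $X$ is the process \eqref{eq:XD} for the control
$\alpha^f(\beta)$, so the left factor in \eqref{eq:product} is zero.
\end{proof}

\subsection{The second player}

To cancel the right factor we would like to take
$\beta_t=-\nabla v(t,X_t)$. This definition is circular, because $X$
depends on $\beta$ through the opponent's strategy. A small delay in
the drift removes the circularity.

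\begin{lem}
\label{lem:second}
For every $\alpha\in\cS$, we have
$\inf_{\beta\in\cC}|J_f[\alpha(\beta),\beta]-\M(f)|=0$.
\end{lem}

\begin{proof}
Let $\delta=1/N$ for an integer $N\ge1$, and define $T:\cC\to\cC$ by
$$
  (T\beta)_t:=-\nabla v\bigg(t,\
  W_t+\int_0^{(t-\delta)^+}\alpha_s(\beta)\,ds\bigg).
$$
If $\beta,\beta'$ agree up to time $t$, then by causality
$T\beta,T\beta'$ agree up to time $\min(t+\delta,1)$. Any two controls
agree up to time $0$, so $T^N(0)$ and $T^N(T0)$ agree up to time $1$.
In other words, $\beta:=T^N(0)$ satisfies $\beta=T\beta$ a.e.

We apply \eqref{eq:product} to the pair $\alpha(\beta),\beta$. As
$|\beta_t|\le L$, we have
$$
  \|\alpha(\beta)\|\le
  K:=\sup_{\|\beta'\|\le L}\|\alpha(\beta')\|<\infty,
$$
where $K$ does not depend on $\delta$. Also $|a(t,X_t,\beta_t)|\le L^2$,
so the left factor has norm at most $K+L^2$. Because $\beta=T\beta$ and
$\nabla v(t,\cdot)$ is $L$-Lipschitz, the right factor satisfies
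$$
  |\beta_t+\nabla v(t,X_t)|\le
  L\int_0^\delta|\alpha_{t-r}(\beta)|\,dr\quad\text{a.e.},
$$
where $\alpha_s(\beta):=0$ for $s<0$. Its norm is thus at most
$LK\delta$ by Minkowski's inequality. As $0\le D_t\le1$, the
Cauchy-Schwarz inequality gives
$$
  |J_f[\alpha(\beta),\beta]-\M(f)|\le(K+L^2)LK\delta,
$$
and it remains to let $N\to\infty$.
\end{proof}

\subsection{End of proof}
\label{sec:end}

By Lemma \ref{lem:second}, every $\alpha\in\cS$ satisfies
$$
  \inf_{\beta\in\cC}J_f[\alpha(\beta),\beta]\le\M(f)\le
  \sup_{\beta\in\cC}J_f[\alpha(\beta),\beta].
$$
By Lemma \ref{lem:first}, both inequalities are equalities for
$\alpha=\alpha^f$. This proves both formulas of Theorem \ref{thm:main}
for smooth $f$ with bounded derivatives.

If $f$ is only bounded and uniformly continuous, mollification gives
bounded smooth functions $f_k$ with bounded derivatives that converge
to $f$ uniformly. Then $\M(f_k)\to\M(f)$. Moreover,
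$|J_{f_k}[\alpha,\beta]-J_f[\alpha,\beta]|\le\sup|f_k-f|$ for all
$\alpha,\beta\in\cC$, so the two game values converge as well. Theorem
\ref{thm:main} is proved. \qed

\section{The Ehrhard inequality}

The deduction of Ehrhard's inequality in \cite[\S3.1]{vH18} uses nearly
optimal choices for both players. With equalizing strategies, the same
argument takes the following form.

\begin{cor}[\cite{Ehr83,Bor03}]
Let $\lambda\in[0,1]$, and let $f,g,h:\R^n\to\R$ be bounded and
uniformly continuous with
$\lambda f(x)+(1-\lambda)g(y)\le h(\lambda x+(1-\lambda)y)$ for all
$x,y$. Then
$$
  \lambda\,\M(f)+(1-\lambda)\,\M(g)\le\M(h).
$$
\end{cor}

\begin{proof}
Mollifying $f,g,h$ with the same nonnegative kernel preserves the
hypothesis, so we may take them smooth with bounded derivatives. Let
$\alpha:=\lambda\alpha^f+(1-\lambda)\alpha^g\in\cS$. The running payoff
is linear in the first control, so for every $\beta\in\cC$
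$$
  \lambda\,\M(f)+(1-\lambda)\,\M(g)
  =\lambda J_f[\alpha^f(\beta),\beta]
  +(1-\lambda)J_g[\alpha^g(\beta),\beta]
  \le J_h[\alpha(\beta),\beta].
$$
Now apply Lemma \ref{lem:second} to $h$.
\end{proof}

\begin{rem}
The Gaussian reverse Brascamp-Lieb inequality of \cite[\S4]{vH18}
uses, besides Theorem \ref{thm:main}, the optimality of the particular
feedback rule $\alpha_t=c\beta_t+(c-v)\nabla v$ with $2c\ge\sup f$.
This too can be read off from \eqref{eq:product}. For that rule the
left factor equals $(c-\frac12v)(\beta_t+\nabla v)$, and $v\le\sup f$,
so
$$
  J_f[\alpha,\beta]-\M(f)=
  \E\int_0^1D_t\,(c-\tfrac12v)\,|\beta_t+\nabla v|^2\,dt\ge0.
$$
\end{rem}

\end{document}
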